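\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\medskip}

\title{A short proof of the critical point equation\\
for constrained approximation in the Hardy space $H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baratchart, Leblond and Seyfert characterized the best quadratic approximant,
on a subset $I$ of the circle, among $H^2$-functions of modulus at most $1$
off $I$: the constraint is saturated almost everywhere, and a critical point
equation holds with a summable Lagrange parameter. We obtain both facts at once
by differentiating an unconstrained dual functional at its minimum. The proof
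applies to every measurable $I$, whereas the original one requires that the
boundary of $I$ have measure zero. We also determine the exact summability of
the Lagrange parameter for data in $L^p$, which corrects an exponent in the
original statement.

\medskip\noindent
{\bf Key-words:} Hardy spaces, bounded extremal problems, duality,
Lagrange parameters, Carleman formulas.
\end{abstract}

\section{Introduction}
\label{intro}
A Hardy function on the unit disk $\DD$ is determined by its values on any
subset $I$ of the circle $\TT$ of positive measure, and Carleman's formulas
reconstruct it from them \cite{Aizenberg}. This reconstruction is unstable.
With inexact data, one therefore looks for a best fit on $I$ among functions
whose size is controlled on $J=\TT\setminus I$. Let us call $g$
\emph{admissible} if $g\in H^2$ and $|g|\leq1$ a.e. on $J$. We are concerned
with the following question.

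\begin{description}
\item[$BEP_{2,\infty}$:] For $f\in L^2(I)$, find an admissible $g_0$ such that
\begin{equation}
\label{bep}
\|f-g_0\|_{L^2(I)}=\min_{g\ \mathrm{admissible}}\|f-g\|_{L^2(I)}.
\end{equation}
\end{description}

Bounded extremal problems with the same exponent on $I$ and $J$ go back to
\cite{KN} and were developed in \cite{BL,BLP}, with system identification in
view. A pointwise constraint on the whole circle is treated in \cite{Schneck}.
Problem (\ref{bep}) was studied by Baratchart, Leblond and Seyfert in
\cite{BLS09}. Their main result \cite[thm 4]{BLS09} assumes that $\partial I$
has measure zero and that $f$ is not the trace of an admissible function.
It says that $g_0\in H^2$ solves (\ref{bep}) exactly when $|g_0|=1$ a.e. on $J$
and, for some non-negative $\lambda\in L^1(J)$, the function equal to $g_0-f$
on $I$ and to $\lambda g_0$ on $J$ has no Fourier coefficients of non-negative
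index. (All our references are to the 2009 text; we have not compared it with
the journal version \cite{BLS18}.)

Two proofs are given in \cite{BLS09}. Both begin by showing that $|g_0|=1$ on
$J$, using outer variations, density points and rational approximation.
The first then constructs $\lambda$ for bounded $f$ from $L^p$ estimates,
varies the Blaschke and singular factors of $g_0$, appeals to a theorem of
Ahern and Clark, and reaches general $f$ by a weak-* limit. The second is
restricted to finite unions of arcs and passes to the limit in a polynomial
problem. That route is taken up again in \cite{BLS17}, with a shorter
argument for saturation. These are the only earlier proofs known to us.

Here we do not vary $g_0$ at all. We minimize, without constraint,
\begin{equation}
\label{psi}
\Psi(F)=\tfrac12\|f+F\|^2_{L^2(I)}+\|F\|_{L^1(J)}
\end{equation}
over anti-analytic $F$ with zero mean. The minimizer is nonzero almost
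everywhere, so $\Psi$ can be differentiated there. The vanishing of the
derivative means that the function equal to $f+F$ on $I$ and to $F/|F|$ on $J$
is analytic. This function is $g_0$, and $\lambda=|F|$. Existence, saturation
and the critical point equation thus come from a single computation, in which
$\partial I$ plays no role.

Reading off an extremal function from the argument of a dual one is the
classical method of Havinson \cite{Havinson} and Rogosinski--Shapiro \cite{RS},
see \cite[ch. 8]{Duren}. Up to sign and an additive constant, $\Psi$ is the
functional that Fenchel duality \cite{BorLew} suggests, although no theorem
from that theory is needed. It differs from the dual functional of
\cite[sec. 5]{BLS09}, which acts on weights on $J$ and is analyzed there by
means of the critical point equation.

One clause of \cite[thm 4]{BLS09} must be amended. It asserts that
$\lambda\in L^p(J)$ when $f\in L^p(I)$, $2<p<\infty$. \emph{This is false, even
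when $I$ is an arc.} We prove that $\lambda\in L^{p/2}(J)$ and that no larger
exponent is valid. This includes what is actually established in
\cite[lem. 6]{BLS09}, namely that $\lambda$ lies in every $L^p(J)$ with
$p<\infty$ if $f$ is bounded.

Section \ref{prel} lists the textbook facts we use. In section \ref{wposed} we
show that $\Psi$ has a minimum, and in section \ref{crit} we deduce the
characterization of $g_0$. Section \ref{carl} treats Carleman's formula and
the summability of $\lambda$.

\section{Notations and preliminaries}
\label{prel}
Let $\ell$ be normalized Lebesgue measure on $\TT$. Throughout, $I$ is a
measurable set with $0<\ell(I)<1$ and $J=\TT\setminus I$. As in \cite{BLS09},
$h_1\vee h_2$ is the function equal to $h_1$ on $I$ and to $h_2$ on $J$.
We put $\langle u,v\rangle_E=\int_Eu\bar v\,d\ell$ whenever $u\bar v\in L^1(E)$.
Functions in the Hardy space $H^p$ are identified with their boundary values,
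and
\[\bar H^p_0=\{\bar h;\ h\in H^p,\ h(0)=0\}.\]
The following facts can be found in \cite[ch. 2--4]{Duren} or
\cite[ch. II--III]{Garnett}.
\begin{itemize}
\item[(a)] One has the orthogonal sum $L^2(\TT)=H^2\oplus\bar H^2_0$.
The mean on $\TT$ of $h\in H^1$ is $h(0)$.
\item[(b)] A bounded sequence in $H^1$ has a subsequence $h_n$ converging
locally uniformly in $\DD$. Any such limit $h$ lies in $H^1$, and
$\|h\|_{L^1(\TT)}\leq\liminf\|h_n\|_{L^1(\TT)}$, as one sees by taking means on
circles of radius $r<1$.
\item[(c)] If $h\in H^1$ is not the zero function, then $\log|h|\in L^1(\TT)$.
In particular $h\neq0$ a.e. on $\TT$.
\item[(d)] If $\rho\geq0$ and $\log\rho\in L^1(\TT)$, the outer function
$\exp\int_\TT\frac{\xi+z}{\xi-z}\log\rho(\xi)\,d\ell(\xi)$ has modulus $\rho$
a.e. on $\TT$. The Smirnov class $N^+$ is an algebra of holomorphic functions
containing $H^1$ and all outer functions, and $N^+\cap L^p(\TT)=H^p$ for
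$1\leq p\leq\infty$.
\item[(e)] The orthogonal projection ${\bf P}_+:L^2(\TT)\to H^2$ is given by the
Cauchy integral. For $2\leq p<\infty$ it has finite norm $A_p$ on $L^p(\TT)$
(M. Riesz).
\end{itemize}
Fact (e) is needed only in section \ref{carl}. When $\rho$ is given on $J$ and
$\log\rho\in L^1(J)$, we write $w_\rho$ for the outer function with modulus
$1\vee\rho$; note that $1/w_\rho=w_{1/\rho}$.

Carleman's device of a quenching function localizes the inequality in (b):

\begin{lemma}
\label{fatou}
Let $h_n$ be bounded in $H^1$ and converge to $h$ locally uniformly in $\DD$.
Then $\|h\|_{L^1(E)}\leq\liminf\|h_n\|_{L^1(E)}$ for every measurable
$E\subset\TT$.
\end{lemma}
{\sl Proof.}
For $\varepsilon>0$, let $\varphi\in H^\infty$ be outer with modulus $1$ on $E$
and $\varepsilon$ elsewhere. By (b), applied to $\varphi h_n$,
\[
\|h\|_{L^1(E)}\leq\|\varphi h\|_{L^1(\TT)}
\leq\liminf_n\|h_n\|_{L^1(E)}+\varepsilon\sup_n\|h_n\|_{L^1(\TT)}.
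\]
Now let $\varepsilon\to0$.
\boite

\section{Well-posedness of the dual problem}
\label{wposed}
Formula (\ref{psi}) defines $\Psi:\bar H^1_0\to[0,+\infty]$, the value being
finite exactly when $F_{|_I}\in L^2(I)$.

\begin{proposition}
\label{exist}
For each $f\in L^2(I)$, the functional $\Psi$ attains its minimum on
$\bar H^1_0$.
\end{proposition}
{\sl Proof.}
Let $m=\inf\Psi\leq\Psi(0)<\infty$, and pick $F_n$ with $\Psi(F_n)$ finite and
tending to $m$. The parallelogram law on $I$ and the triangle inequality on $J$
give
\[
m\leq\Psi\Bigl(\frac{F_n+F_k}2\Bigr)\leq
\frac{\Psi(F_n)+\Psi(F_k)}2-\frac18\|F_n-F_k\|^2_{L^2(I)}.
\]
Hence $F_n$ converges in $L^2(I)$, say to $\phi$. It is also bounded in
$L^1(J)$, so by (b) we may assume that the $H^1$-functions $\bar F_n$ converge
locally uniformly in $\DD$ to $\bar F$, for some $F\in\bar H^1_0$.
For fixed $k$, Lemma \ref{fatou} applied on $I$ to $\bar F_n-\bar F_k$ yields
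\[\|F-F_k\|_{L^1(I)}\leq\|\phi-F_k\|_{L^1(I)}.\]
Letting $k\to\infty$, we get $F=\phi$ a.e. on $I$. The same lemma on $J$ gives
$\|F\|_{L^1(J)}\leq\liminf\|F_n\|_{L^1(J)}$. Therefore $\Psi(F)\leq m$.
\boite

\noindent{\bf Remark:} The identification of $F$ with $\phi$ is an instance of
the classical Khinchin--Ostrowski theorem; compare \cite{CM}.

\section{The critical point equation}
\label{crit}
We can now prove the characterization in \cite[thm 4]{BLS09}, together with
existence and uniqueness, and with no hypothesis on $\partial I$.

\begin{theorem}
\label{main}
Suppose that $f\in L^2(I)$ is not the trace of an admissible function.
Then problem {\rm(\ref{bep})} has a unique solution, and $g_0\in H^2$ is this
solution if and only if
\begin{itemize}
\item[(i)] $|g_0|=1$ a.e. on $J$,
\item[(ii)] there is a non-negative $\lambda\in L^1(J)$ for which
\begin{equation}
\label{cpe}
(g_0-f)\vee\lambda g_0\in\bar H^1_0.
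\end{equation}
\end{itemize}
The function $\lambda$ is unique, and $\log\lambda\in L^1(J)$.
\end{theorem}

Sufficiency is the usual convexity argument, as in \cite{BLS09}. We state it
separately because it needs no assumption on $f$.

\begin{lemma}
\label{suff}
Let $f\in L^2(I)$. If $g_0\in H^2$ satisfies (i) and (ii), then it is the only
solution to {\rm(\ref{bep})}.
\end{lemma}
{\sl Proof.}
Call $F$ the function in (\ref{cpe}) and let $g$ be admissible. The product
$(g-g_0)\bar F$ lies in $N^+$ and vanishes at $0$. It is summable on $I$, where
both factors are in $L^2$, and on $J$, where $|g-g_0|\leq2$. By (d) and (a) it
has zero mean, so that
\[
\re\langle g-g_0,g_0-f\rangle_I=-\re\langle g-g_0,\lambda g_0\rangle_J
=\int_J\lambda\bigl(1-\re(g\bar g_0)\bigr)\,d\ell\geq0.
\]
Consequently
\[\|g-f\|^2_{L^2(I)}\geq\|g_0-f\|^2_{L^2(I)}+\|g-g_0\|^2_{L^2(I)},\]
and by (c) the last term is positive unless $g=g_0$.
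\boite

\noindent{\sl Proof of Theorem \ref{main}.}
Let $F$ minimize $\Psi$, as in Proposition \ref{exist}.

\emph{We claim that $F$ is not the zero function.} Suppose it is. For
$G\in\bar H^2_0$, the right derivative at $0$ of $t\mapsto\Psi(tG)$ is then
non-negative, that is, $\re\langle G,f\rangle_I+\|G\|_{L^1(J)}\geq0$.
Multiplying $G$ by unimodular constants, we get
\[|\langle G,f\rangle_I|\leq\|G\|_{L^1(J)},\qquad G\in\bar H^2_0.\]
By the Hahn--Banach theorem, there is $k$ in the closed unit ball of
$L^\infty(J)$ such that $\langle G,k\rangle_J=-\langle G,f\rangle_I$ for all
$G\in\bar H^2_0$. Thus $f\vee k$ is orthogonal to $\bar H^2_0$. By (a) it is an
admissible function with trace $f$, contrary to the hypothesis. This proves
the claim.

By (c), it follows that $F\neq0$ a.e. on $\TT$. Define
\begin{equation}
\label{defg}
g_0=(f+F)\vee\frac F{|F|}\in L^2(\TT),\qquad\lambda=|F|_{|_J}\in L^1(J).
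\end{equation}
Let $G\in\bar H^2_0$. At almost every point of $J$, the function $|F+tG|$ of
$t\in\RR$ has derivative $\re(G\bar F)/|F|$ at $t=0$, and its difference
quotients are bounded in modulus by $|G|$. By dominated convergence and the
minimality of $F$,
\[
0=\frac{d}{dt}\Psi(F+tG)\Big|_{t=0}
=\re\langle G,f+F\rangle_I+\re\langle G,F/|F|\rangle_J
=\re\langle G,g_0\rangle_\TT.
\]
The same holds for $iG$, so $g_0$ is orthogonal to $\bar H^2_0$, that is,
$g_0\in H^2$. From (\ref{defg}) we read that $|g_0|=1$ a.e. on $J$ and
$(g_0-f)\vee\lambda g_0=F$.

We have found a function in $H^2$ satisfying (i) and (ii). By Lemma \ref{suff}
it is the unique solution, so the conditions are necessary, and by the same
lemma they are sufficient. Moreover $\log\lambda\in L^1(J)$ by (c). If
$\lambda'$ also satisfies (\ref{cpe}), then $0\vee(\lambda-\lambda')g_0$ lies in
$\bar H^1_0$ and vanishes on $I$, whence $\lambda'=\lambda$ by (c).
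\boite

A variable bound on $J$ reduces to the preceding case, as in
\cite[cor. 3]{BLS09}.

\begin{corollary}
\label{genM}
Let $M\in L^2(J)$, with $M\geq0$ and $\log M\in L^1(J)$, and let ${\cal C}_M$ be
the set of $g\in H^2$ such that $|g|\leq M$ a.e. on $J$. Suppose that
$f\in L^2(I)$ is not the trace of a member of ${\cal C}_M$. Then $f$ has a
unique best approximant from ${\cal C}_M$ in $L^2(I)$. A function $g_0\in H^2$
is this approximant if and only if $|g_0|=M$ a.e. on $J$ and
\[(g_0-f)\vee\lambda g_0\in\bar w_M^{-1}\bar H^1_0\]
for some $\lambda\geq0$ with $\lambda M^2\in L^1(J)$.
\end{corollary}
{\sl Proof.}
By (d), division by $w_M$ maps ${\cal C}_M$ bijectively onto the admissible
functions, and it preserves the norm of $L^2(I)$. Since
\[
\bar w_M\bigl((g_0-f)\vee\lambda g_0\bigr)
=\Bigl(\frac{g_0}{w_M}-\frac f{w_M}\Bigr)\vee\lambda M^2\frac{g_0}{w_M},
\]
it remains to apply Theorem \ref{main} to $f/w_M$.
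\boite

\section{Carleman's formula and summability of the Lagrange parameter}
\label{carl}
Formula (\ref{carleman}) below, its derivation from (\ref{cpe}), and the idea of
reversing that derivation are due to \cite[thm 5]{BLS09}. What we add is that
taking moduli in the formula settles the summability of both $g_0$ and
$\lambda$.

\begin{theorem}
\label{Lp}
Let $f$, $g_0$ and $\lambda$ be as in Theorem \ref{main}, and put
$w=w_{\lambda^{1/2}}$. Then
\begin{equation}
\label{carleman}
wg_0={\bf P}_+(wf\vee0),\quad\mbox{that is,}\quad
g_0(z)=\frac1{2i\pi\,w(z)}\int_I\frac{w(\xi)f(\xi)}{\xi-z}\,d\xi,\quad z\in\DD.
\end{equation}
If $f\in L^p(I)$ with $2\leq p<\infty$, then $g_0\in H^p$,
$\lambda\in L^{p/2}(J)$, and
\begin{equation}
\label{bound}
\int_I|g_0|^p\,d\ell+\int_J\lambda^{p/2}\,d\ell\leq A_p^p\int_I|f|^p\,d\ell.
\end{equation}
\end{theorem}
{\sl Proof.}
The function in (\ref{cpe}) is $F=|w|^2\bigl(g_0-(f\vee0)\bigr)$, so that
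\[wf\vee0=wg_0-F/\bar w.\]
The two terms on the right have moduli $|g_0|\vee\lambda^{1/2}$ and
$|g_0-f|\vee\lambda^{1/2}$, which belong to $L^2(\TT)$. By (d) we get
$wg_0\in H^2$ and $F/\bar w\in\bar H^2_0$, which proves (\ref{carleman}).
Since $|wf|=|f|$ on $I$, inequality (\ref{bound}) now follows from (e).
\boite

Because $w_{\lambda^{1/2}M}=w_{\lambda^{1/2}}w_M$, formula (\ref{carleman}) holds
unchanged in the setting of Corollary \ref{genM}. Finally, we show that the
exponent $p/2$ is best possible. The case $q=p$ of the next result disproves
the last clause of \cite[thm 4]{BLS09}.

\begin{proposition}
\label{sharp}
Let $I=\{e^{i\theta};\ 0<\theta<1\}$, $2<p<\infty$ and $p/2<q<\infty$. There is
$f\in L^p(I)$, not the trace of an admissible function, for which
$\lambda\notin L^q(J)$.
\end{proposition}
{\sl Proof.}
Take any nonzero $v\in L^2(I)$ and set $a={\bf P}_+(v\vee0)$. Then $a$ is not
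the zero function, for otherwise $v\vee0\in\bar H^2_0$, against (c). We may
therefore define
\begin{equation}
\label{param}
\lambda=|a|^2_{|_J},\qquad w=w_{\lambda^{1/2}},\qquad g_0=a/w,\qquad f=v/w.
\end{equation}
Here $|f|=|v|$ and $|g_0|=|a|\vee1$, and $w,g_0\in H^2$ by (d). Moreover
\[(g_0-f)\vee\lambda g_0=\bar w\bigl(a-(v\vee0)\bigr)\in\bar H^1_0,\]
since $a-(v\vee0)\in\bar H^2_0$. By Lemma \ref{suff}, $g_0$ solves (\ref{bep}).
The last displayed function is nonzero a.e. on $J$, hence also on $I$ by (c).
The minimum in (\ref{bep}) is thus positive, so $f$ is not the trace of an
admissible function, and $\lambda$ is its unique Lagrange parameter.

Now choose $v(e^{i\theta})=\theta^{-\alpha}$ with $\alpha=1/(2q)<1/p$, so that
$f\in L^p(I)$. The function
\[a(z)=\frac1{2\pi}\int_0^1\frac{\theta^{-\alpha}}{1-ze^{-i\theta}}\,d\theta\]
is holomorphic off $\overline I$. For $0<s<2$ we have
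$-\operatorname{Im}\,(1-e^{-is})^{-1}=\frac12\cot(s/2)\geq1/(2s)$. Hence, for
$0<t<1$,
\[
|a(e^{-it})|\geq\frac1{4\pi}\int_0^t\frac{\theta^{-\alpha}}{t+\theta}\,d\theta
\geq\frac{t^{-\alpha}}{8\pi}.
\]
Thus $\lambda^q(e^{-it})\geq(8\pi)^{-2q}/t$, which is not summable.
\boite

\noindent{\bf Remark:} At the end of \cite[sec. 3]{BLS09} it is asked whether
$g_0$ has bounded mean oscillation when $f$ is bounded. The answer is no.
With the same arc $I$, take $v=1$ in (\ref{param}). Then $|f|=1$, while
\[|a(z)|\geq\frac1{2\pi}\log\Bigl|\frac{e^i-z}{1-z}\Bigr|\longrightarrow\infty
\qquad\mbox{as }z\to1.\]
As $t\to0$, the mean of $|g_0|$ over the arc $0<\theta<t$ therefore tends to
infinity, whereas its mean over the adjacent arc $-t<\theta<0$ equals $1$.
So $|g_0|\notin BMO$, and consequently $g_0\notin BMO$.

\end{document}
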